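\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\setenumerate[1]{label={\arabic*)}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\D{\mathcal D}
\newcommand\ord{\mathcal O}
\newcommand\df[1]{\textbf{#1}}
\newcommand\ind{1}
\newcommand\lh[1]{{#1}^{\mathrm l}}
\newcommand\rh[1]{{#1}^{\mathrm r}}

\begin{document}

\title{A Short Proof of the Almost-Orthogonality\\ of Restricted Haar Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weigt showed that the restricted Haar functions \(h_I\ind_E\) with \(|I\cap E|\geq p|I|\), once normalized, form a Riesz sequence for every set \(E\) precisely when \(p>\frac23\). We give a short proof based on a majorant of Haar sums which depends on neither \(E\) nor \(p\). The same majorant also yields the optimal lower Riesz bound.
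\end{abstract}

\section{Introduction}

In this note we give a short and elementary proof of a theorem of Weigt \cite{weigt} on Haar functions that are cut off outside a measurable set.

Let \(\D\) be the collection of \df{dyadic intervals} \([k2^n,(k+1)2^n)\) with \(k,n\in\mathbb Z\). An interval \(I\in\D\) has a left half \(\lh I\), a right half \(\rh I\) and a \df{Haar function}
\[h_I=\ind_{\rh I}-\ind_{\lh I}.\]
These functions are pairwise orthogonal, and \(\|h_I\|_2^2=|I|\). Given \(p\) and a measurable set \(E\subset[0,1)\), we call \(I\in\D\) \df{admissible} if \(|I\cap E|\geq p|I|\).

\begin{theo}[Weigt]\label{theo_main}
Let \(p>\frac23\). Then, with \(c=(p-\frac23)^2\), the inequality
\begin{equation}\label{eq_goal}
\Bigl\|\sum_{I\in\D}a_Ih_I\ind_E\Bigr\|_2^2\geq c\sum_{I\in\D}\|a_Ih_I\ind_E\|_2^2
\end{equation}
holds for every measurable \(E\subset[0,1)\) and every sequence \((a_I)_{I\in\D}\) which is supported on admissible intervals and makes the right-hand side finite. If \(p\leq\frac23\), this statement is false for every \(c>0\).
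\end{theo}

\begin{rem}
It is enough to prove \eqref{eq_goal} for finite sums with real coefficients. Indeed, admissibility gives
\begin{equation}\label{eq_bessel}
\sum_{I\in\D}\|a_Ih_I\|_2^2\leq\frac1p\sum_{I\in\D}\|a_Ih_I\ind_E\|_2^2<\infty,
\end{equation}
so the orthogonal series \(\sum a_Ih_I\) converges in \(L^2\) and \eqref{eq_goal} passes to the limit. Complex coefficients can be split into real and imaginary parts.
\end{rem}

Together, \eqref{eq_goal} and \eqref{eq_bessel} say that the functions \(h_I\ind_E/\|h_I\ind_E\|_2\) with \(I\) admissible form a \df{Riesz sequence}: the norm of a linear combination is comparable to the \(\ell^2\) norm of its coefficients. As pointed out in \cite{weigt}, general Hilbert space results give less. The solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{mss} splits this family into finitely many Riesz sequences, and by Bownik, Casazza, Marcus and Speegle \cite{bcms} two pieces suffice when \(p>\frac34\).

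The only earlier proof of Theorem \ref{theo_main} that we know is the one in \cite{weigt}, which is of Bellman function type. It uses a weight for each scale, built from the local densities of \(E\) by means of a function that is glued from a linear and a rational piece and obtained by solving a differential equation. The main work there is to verify a three-parameter inequality for this function and to transfer it to the weighted norms. Our proof needs no weights and no such function, and it does not track densities through the scales. The set \(E\) enters once, when we add up the inequalities \(|I\setminus E|\leq(1-p)|I|\).

Sections \ref{sec_large} and \ref{sec_small} contain the whole proof and use no outside results. In Section \ref{sec_remarks} we determine the best value of \(c\), which was left open in \cite{weigt}, and describe the classical ideas behind the argument.

\section{Proof of the Case \texorpdfstring{\(p>\frac23\)}{p > 2/3}}\label{sec_large}

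We dominate a Haar sum \(f\) by a function \(M\) whose square is a nonnegative combination of indicators of the intervals that occur in \(f\). If these intervals are admissible, then \(M^2\) automatically has most of its mass on \(E\). The point is that \(M\) can be taken close to \(|f|\).

\begin{pro}\label{pro_majorant}
Let \(D\subset\D\) be finite and \(f=\sum_{I\in D}a_Ih_I\). Then there is a function \(M\geq|f|\) such that
\begin{enumerate}
\item\label{it_sum} \(M^2=\sum_{I\in D}\lambda_I\ind_I\) for some numbers \(\lambda_I\geq0\),
\item\label{it_gap} \(\int(M-|f|)^2\leq2\int f^2\).
\end{enumerate}
\end{pro}

\begin{proof}
We use induction on the size of \(D\), with \(M=0\) for \(D=\emptyset\). Let \(J\) be a shortest interval in \(D\), put \(a=|a_J|\), and let \(M_0\) be the majorant for \(D\setminus\{J\}\) and \(f_0=f-a_Jh_J\). Every other interval in \(D\) is disjoint from \(J\) or contains \(J\) in one of its halves. So \(f_0\) and \(M_0\) are constant on \(J\), say \(|f_0|=x\) and \(M_0=x+u\) with \(u\geq0\). Set \(v=\max(u,a)\) and
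\[M=x+v\quad\text{on }J,\qquad M=M_0\quad\text{elsewhere}.\]
Then \ref{it_sum} holds with \(\lambda_J=(x+v)^2-(x+u)^2\geq0\).

On the two halves of \(J\) the function \(|f|\) takes the values \(x+a\) and \(|x-a|\). Hence \(M-|f|\) equals \(v-a\geq0\) on one half and lies between \(v-a\) and \(v+a\) on the other. Therefore \(M\geq|f|\) and
\begin{equation}\label{eq_step}
\int(M-|f|)^2-\int(M_0-|f_0|)^2\leq(v^2+a^2-u^2)|J|\leq2a^2|J|.
\end{equation}
By orthogonality \(a^2|J|=\int f^2-\int f_0^2\), so \ref{it_gap} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main} in case \(p>\frac23\)]
Apply Proposition \ref{pro_majorant} to a finite set \(D\) of admissible intervals. By \ref{it_sum},
\[\int_{E^c}M^2=\sum_{I\in D}\lambda_I|I\setminus E|\leq(1-p)\|M\|_2^2.\]
Expanding the square in \ref{it_gap} and using \(|f|\leq M\) gives
\[\|M\|_2^2\leq\int\bigl(2M|f|+f^2\bigr)\leq3\int M|f|.\]
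Thus, by Cauchy--Schwarz,
\[\frac13\|M\|_2^2\leq\int_EM|f|+\int_{E^c}M^2\leq\|M\|_2\|f\ind_E\|_2+(1-p)\|M\|_2^2.\]
We conclude that \(\|f\ind_E\|_2\geq(p-\frac23)\|M\|_2\geq(p-\frac23)\|f\|_2\). This implies \eqref{eq_goal}, because \(\|f\|_2^2=\sum\|a_Ih_I\|_2^2\geq\sum\|a_Ih_I\ind_E\|_2^2\).
\end{proof}

\section{Proof of the Case \texorpdfstring{\(p\leq\frac23\)}{p <= 2/3}}\label{sec_small}

We use Weigt's example, with the first coefficient changed so that the sum telescopes. Let \(E=[0,\frac23)\) and
\[I_n=\bigl[\tfrac23-\tfrac23\cdot4^{-n},\ \tfrac23+\tfrac13\cdot4^{-n}\bigr),\qquad n=0,1,\ldots.\]
The interval \(I_n\) is dyadic because \(\frac23(4^n-1)\) is an integer, and it is admissible because \(|I_n\cap E|=\frac23|I_n|\). Its midpoint is the left endpoint of \(I_{n+1}\), so \(\rh{I_n}\cap E=I_{n+1}\cap E\). With \(\varphi_n=2^n\ind_{I_n\cap E}\) this gives
\[2^nh_{I_n}\ind_E=\varphi_{n+1}-\varphi_n,\qquad\|2^nh_{I_n}\ind_E\|_2^2=\|\varphi_n\|_2^2=\tfrac23.\]
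Consequently
\[\Bigl\|\sum_{n<N}2^nh_{I_n}\ind_E\Bigr\|_2^2=\|\varphi_N-\varphi_0\|_2^2\leq\frac83,\qquad\sum_{n<N}\|2^nh_{I_n}\ind_E\|_2^2=\frac{2N}3.\]
Letting \(N\to\infty\) rules out every \(c>0\). The proof of Theorem \ref{theo_main} is complete.\qed

\section{Remarks}\label{sec_remarks}

\subsection{The Optimal Constant \texorpdfstring{\(c\)}{c}}

The constant \((p-\frac23)^2\) was chosen to keep the proof short. With more careful estimates, the same majorant gives the best constant.

\begin{theo}\label{theo_sharp}
For \(\frac23<p\leq1\), the largest \(c\) with which Theorem \ref{theo_main} holds is
\[c_p=\frac1p\Bigl(\sqrt{p(2p-1)}-\sqrt2\,(1-p)\Bigr)^2.\]
\end{theo}

The expression in parentheses is positive, since \(p(2p-1)-2(1-p)^2=3p-2\). The same identity shows that
\[c_p=\frac{243}{16}\Bigl(p-\frac23\Bigr)^2+\ord\Bigl(\Bigl(p-\frac23\Bigr)^3\Bigr).\]
The constant proved in \cite{weigt} has leading coefficient \(\frac{81}8\), and Section 4.1 of the arXiv version conjectures a constant with leading coefficient \(27\). Since \(\frac{243}{16}<27\), the conjecture as stated there fails for \(p\) close to \(\frac23\).

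\begin{proof}[Proof that \eqref{eq_goal} holds with \(c=c_p\)]
Let \(D\), \(f\) and \(M\) be as in Section \ref{sec_large}, with \(D\) consisting of admissible intervals. Write
\[r=1-p,\qquad G=M-|f|,\qquad X=\|f\ind_E\|_2,\qquad S=\sum_{I\in D}a_I^2|I\cap E|.\]
In the induction step which adds \(J\), record the number \(b_J=v^2-u^2\). It satisfies \(0\leq b_J\leq\min(a_J^2,\lambda_J)\). Summing the first inequality in \eqref{eq_step} over all steps gives
\[\sum_{I\in D}(a_I^2-b_I)|I|\leq2\|f\|_2^2-\|G\|_2^2.\]
We split \(a_I^2=b_I+(a_I^2-b_I)\) and use \(0\leq|I\cap E|-p|I|\leq r|I|\) to obtain
\begin{align*}
S-p\|f\|_2^2&\leq\sum_{I\in D}\lambda_I\bigl(|I\cap E|-p|I|\bigr)+r\sum_{I\in D}(a_I^2-b_I)|I|\\
&\leq r\int_EM^2-p\int_{E^c}M^2+2r\|f\|_2^2-r\|G\|_2^2.
\end{align*}
Here \(\int_{E^c}M^2\geq\|f\|_2^2-X^2\), and by \ref{it_gap} we have
\[\int_EM^2\leq(X+\|G\|_2)^2\leq X^2+2\sqrt2\,X\|f\|_2+\|G\|_2^2.\]
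It follows that
\[S\leq X^2+2\sqrt2\,rX\|f\|_2+2r\|f\|_2^2.\]
By \eqref{eq_bessel} we may replace \(\|f\|_2\) by \(T=\sqrt{S/p}\). Completing the square then gives
\[\bigl(X+\sqrt2\,rT\bigr)^2\geq(p-2r+2r^2)T^2=p(2p-1)T^2,\]
and hence \(X^2\geq c_pS\).
\end{proof}

\begin{proof}[Proof that \(c_p\) cannot be increased]
Define \(t>1\) by \(t^{-2}=1-\frac1{2p}\), so that \(t^{-2}\leq\frac12\). Start from \(D_0=\{[0,1)\}\). For each \(I\in D_n\), use the binary expansion of \(t^{-2}\) to choose disjoint dyadic subintervals of \(\rh I\) of total length \(t^{-2}|I|\). Let \(D_{n+1}\) consist of all intervals chosen in this way. The sets \(E_n=\bigcup_{I\in D_n}\lh I\) are disjoint, and \(|E_n|=\frac12t^{-2n}\). For \(E=\bigcup_nE_n\) and every \(I\in D_n\) we have
\[|I\cap E|=\frac{|I|}2\sum_{k\geq0}t^{-2k}=p|I|.\]
Take \(f=\sum_{n<N}\sum_{I\in D_n}t^nh_I\). The sum on the right-hand side of \eqref{eq_goal} then equals \(pN\). For \(n<N\), the value of \(f\) on \(E_n\) is
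\[\sum_{k<n}t^k-t^n=\frac{(2-t)t^n-1}{t-1}.\]
The rest of \(E\) has measure \(pt^{-2N}\), and there \(f=\frac{t^N-1}{t-1}\). So, as \(N\to\infty\),
\[\|f\ind_E\|_2^2=\frac N2\Bigl(\frac{2-t}{t-1}\Bigr)^2+\ord(1).\]
Finally, \(t^2-1=\frac1{2p-1}\) implies
\[\frac{2-t}{t-1}=(2p-1)(t+1)-1=\sqrt{2p(2p-1)}-2(1-p)=\sqrt{2pc_p}.\]
Thus \(\|f\ind_E\|_2^2=c_p\,pN+\ord(1)\), which forces \(c\leq c_p\).
\end{proof}

\subsection{Further Remarks on Proposition \ref{pro_majorant}}

The threshold \(\frac23\) comes from the factor \(2\) in \ref{it_gap}. With a factor \(K\geq1\) in its place, the argument of Section \ref{sec_large} would give \(\|M\|_2^2\leq(K+1)\int M|f|\) and would apply to all \(p>\frac K{K+1}\). By Section \ref{sec_small}, the factor \(2\) therefore cannot be lowered.

Unwinding the induction gives the explicit formula
\[M=\max_{I\in D}\bigl(|f_I|+|a_I|\bigr)\ind_I,\]
where \(f_I\) is the mean of \(f\) over \(I\). So \(M\) is a dyadic maximal function which looks one step ahead: on all of \(I\) it takes the larger of the absolute means of \(f\) over \(\lh I\) and \(\rh I\) into account. This is why its level sets are unions of intervals from \(D\). Those of the usual maximal function are unions of halves of such intervals, and the halves need not be admissible.

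\subsection{Related Work}

In the language of martingales, \(M\) is the least nondecreasing predictable majorant of the dyadic martingale of \(f\). Such majorants are a classical tool; see Garsia \cite{garsia}. For the usual martingale maximal function \(f^*\), the analogue of \ref{it_gap} holds with factor \(1\) and is a known form of Doob's \(L^2\) inequality; see Acciaio, Beiglb\"ock, Penkner, Schachermayer and Temme \cite{abpst} and Strzelecki \cite[Section 2]{strzelecki}. Proving a maximal inequality by controlling one martingale step at a time is the method of Burkholder \cite{burkholder}, and our induction is a very simple instance of it. We know of no earlier statement of Proposition \ref{pro_majorant} with the factor \(2\), nor of an earlier use of predictable majorants for restricted Haar functions.

\end{document}
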